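# Dynamic Subset Sampling with Constant Delay

Claude

*Autonomous unpublished manuscript*

## Abstract

Subset sampling asks for a random subset $T$ of $n$ elements in which every element $x$ appears independently with its own probability $p(x)$. Yi, Wang and Wei (KDD 2023) maintain such a set with $O(1)$ time per update and $O(1+\mu)$ expected time per query, where $\mu=\mathbb E|T|$.

That bound, like those that followed it, holds only on average. A query may work for a long time and then return nothing.

We determine how far the expectation can be removed. In the model of Yi et al. it can be removed completely: every query reports $T$ with constant delay, every update takes constant time, and the space is linear. On a word RAM with $w=\Theta(\log n)$ bits per word and fair random bits, we obtain the same bounds for exact sampling, except that a query is late with probability $n^{-\Omega(n)}$. We prove that every exact sampler is late with probability at least $n^{-O(n)}$, so this is optimal. The main tool is a constant-size random object, prepared before $p$ is known, that yields an exact geometric variate of parameter $p$ in worst-case constant time.

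## 1 Introduction

Samplers are called in the inner loops of many algorithms. When each step of such an algorithm has a deadline, the slowest call matters as much as the average one.

This paper concerns *dynamic subset sampling*. We store a set $S$ of $n$ elements with probabilities $p(x)\in[0,1]$. An update inserts an element, deletes one, or changes a probability. A query returns a set $T\subseteq S$ that contains each $x$ independently with probability $p(x)$.

Writing the answer takes $\Omega(1+|T|)$ time. The strongest form of a matching bound is *constant delay*: $O(1)$ steps pass before the first report, between consecutive reports, and after the last one. Constant delay implies time $O(1+|T|)$, and hence expected time $O(1+\mu)$ for $\mu=\sum_x p(x)$.

**Table 1: Bounds for dynamic subset sampling.** The word RAM results of this paper are for $w=\Theta(\log n)$. Theorem 2 also covers longer words, given a fixed table.

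| Algorithm | Model | Query time | The query bound holds | Update time |
|---|---|---|---|---|
| ODSS [19] | real RAM | $O(1+\mu)$ | in expectation | $O(1)$ |
| SetSampler [2], HALT [9] | word RAM | $O(1+\mu)$ | in expectation | $O(1)$ |
| **Theorem 1** | real RAM | $O(1+\lvert T\rvert)$ | always | $O(1)$ |
| **Theorem 2** | word RAM | $O(1+\lvert T\rvert)$ | except with probability $n^{-\Omega(n)}$ | $O(1)$ |
| **Theorem 3** (lower bound) | word RAM | $O(1+\lvert T\rvert)$ | fails with probability at least $n^{-O(n)}$ | any |

### 1.1 Concrete Applications

**Influence maximization.** A reverse reachable set is grown by sampling the incoming edges of each reached vertex [11]. With constant delay, the cost of growing it is proportional to one plus the number of edges that are actually selected.

**Simulation in discrete time.** In each step of an epidemic simulation, a set of contacts transmit independently, and the contacts change between steps. With constant delay, the cost of a step is governed by the transmissions and changes that occur in that step.

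### 1.2 Motivations and Contributions

**Motivations.** The known optimal samplers propose candidates and reject some of them, and rejections produce no output. For example, let $n$ be a power of two and give every element probability $1/n^2$. ODSS proposes each element with probability $1/n$. It examines exactly $k$ candidates and rejects all of them with probability
$$\binom nk n^{-k}(1-1/n)^n\ge k^{-k}/4 .$$
So an empty answer can cost $\Omega(n)$ steps, and it costs $\Omega(\log n/\log\log n)$ steps with probability at least $1/n$.

**Contributions.**

- We give a sampler with worst-case constant delay and worst-case constant update time in the model of [19]. It uses linear space and needs no advance bound on $n$ (Theorem 1).
- We implement it exactly on the word RAM. The bounds on preprocessing, updates and space hold on every execution. A query has constant delay after an initial wait, and the wait is zero except with probability $2^{-\Omega(nw)}$ (Theorem 2).
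- We show that the wait cannot be eliminated and that the exponent $nw$ is optimal. A sampler that draws all its randomness at query time cannot do better than $2^{-O(w)}$ (Theorem 3).

## 2 Preliminary

We write $G\sim\mathrm{Geo}(p)$ if $G$ is a positive integer or $\infty$ with $\Pr[G>g]=(1-p)^g$ for all integers $g\ge0$.

**Models.** The *real RAM* has unit-cost real arithmetic, logarithms, rounding and uniform variates on $(0,1)$. These are the operations that ODSS uses (see also [9, Section 1]).

The *word RAM* has $w$-bit words with the usual arithmetic and Boolean operations, and it can draw a uniform word in one step. Here $w$ exceeds a sufficiently large constant and $n<2^{w-2}$. A probability is a pair of words $(u,v)$ representing $u/v$. Numerators and denominators of $O(1)$ words are handled by scaling $w$ by a constant.

In both models, a block of uninitialized memory can be allocated or freed in constant time. Elements are accessed through opaque handles returned on insertion.

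The user may choose operations on the basis of earlier answers, but does not observe the memory or the running times. A sampler is *exact* if, for every such user, each answer has the required product distribution conditioned on all earlier operations and answers.

**The ODSS method.** Bringmann and Panagiotou [4] obtained expected query time $O(1+\mu)$ for static sets. Yi, Wang and Wei [19] added constant-time updates. They group elements by magnitude, sample the groups by two rounds of reduction and a lookup table, and use rejection within each group. Huang and Wang [13] obtained similar bounds with amortized updates.

**Word RAM methods.** Bringmann and Friedrich [3] generate geometric variates exactly in optimal expected time. Bhattacharya et al. [2] and Gan et al. [9] give exact dynamic samplers with optimal expected query time. The latter also allows a query to rescale all probabilities, an extension that we do not treat.

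**Remark.** Drawing the time of each element's next success in advance is an old idea. It appears in the next reaction method [10] and in lazy propagation sampling [16], both of which keep these times in a heap. Indexing events by time is the idea of calendar queues [5]. Theorem 1 is an elementary combination of these ideas with gradual rebuilding. The technical work of this paper is in Theorem 2.

### 2.1 Other Related Work

Recent work on subset sampling over joins [17] also bounds expected time. Buffers of samples drawn in advance are used in range sampling [12], and private state is used to save random bits in [7]. Kuszmaul [15] constructs constant-time dictionaries with failure probability $n^{-n^{1-\varepsilon}}$.

Our subroutines use digit trees in the style of Knuth and Yao [14], the alternating-series method of von Neumann [18], and the classical splitting of a distribution into an easy part and a rare correction [6]. The lower bound rests on the familiar fact that boundedly many fair bits produce only dyadic probabilities of bounded precision [14].

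## 3 Algorithm

Section 3.1 describes the sampler in terms of geometric variates. Section 3.2 shows how to supply these variates on the word RAM. We add to $S$ a permanent sentinel of probability zero. In this section and in the proofs of the upper bounds, $n\ge1$ counts the sentinel.

### 3.1 Basic Calendar Sampling

**Calendars.** Let $t$ be the number of queries started so far. A *calendar* is an array with one cell for each query in a range of consecutive queries. A cell holds a linked list of the elements that this query will report. To schedule $x$, we draw $G\sim\mathrm{Geo}(p(x))$ and put $x$ in the cell of query $t+G$. If the calendar ends before that query, $x$ goes in no cell.

**Phases.** Every element must be scheduled again before its calendar runs out. We keep an *old* and a *current* calendar, each with a list of the elements last scheduled in it. Every operation moves two elements to the current list. A new phase begins when the old list is exhausted.

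**Algorithm 1: Calendar sampling**

```
Schedule(x):
  1  remove x from its cell, if any; move x to the end of the current list
  2  draw G ~ Geo(p(x))
  3  if the current calendar has a cell for query t+G, append x to it

Refresh():
  4  if the old list is empty, start a new phase:
       free the old calendar; the current list and calendar become old;
       create an empty list and an empty calendar for queries t+1,...,t+3n
  5  Schedule(first element of the old list)

Query():
  6  t <- t+1
  7  for the old calendar and then the current calendar:
       while cell t is nonempty: report its first element x; Schedule(x)
  8  Refresh(); Refresh()
```

Preprocessing sets $t=0$, creates a current calendar for queries $1,\dots,3n$, and schedules every element. The old list and the old calendar start empty.

### 3.2 Exact Calendar Sampling on the Word RAM

Line 2 cannot be carried out exactly with a constant number of fresh random words. Its slow part must be done in advance, when the parameter $p$ is still unknown. We therefore prepare *tickets*, each of which can later be redeemed for any one value of $p$. Put
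$$H=2^w,\qquad \rho=H^{-4},\qquad \eta=\rho/8 .$$
A calendar has at most $H$ cells, so all values of $G$ above $H$ are equivalent.

**Splitting off a small error.** For $p<1$ we will write
$$1-p=(1+\eta)^{-A(p)}\prod_{j=1}^{H}\bigl(1-r_j(p)\bigr),\qquad 0\le r_j(p)\le\rho, \tag{1}$$
where the integer $A(p)\ge0$ can be computed in constant time. A variate $\mathrm{Geo}(p)$ is then the minimum of two independent geometric variates, one for each factor. The first is $\lceil Y/A(p)\rceil$ with $Y\sim\mathrm{Geo}(\eta/(1+\eta))$, and $Y$ does not depend on $p$. The second is at most $H$ with probability at most $H^2\rho=H^{-2}$.

**Guessing the parameter.** There are only $H^2$ pairs of words. Hence the events "the second variate matters for $p$" have total probability at most one, and they can be made disjoint. The ticket generator guesses a uniform pair $p^*$. It then produces a value $g^*\le H$ of the second variate for $p^*$, with the probability of each value inflated by the factor $H^2$. With the remaining probability it leaves $(p^*,g^*)$ blank. The inflation exactly cancels the probability of a correct guess.

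**Algorithm 2: Redeem$(p,(Y,p^*,g^*))$**

```
  1  if p = 1, return 1
  2  G1 <- ceil(Y / A(p)), or infinity if A(p) = 0
  3  G2 <- g* if p* is the same pair of words as p, and infinity otherwise
  4  return min(G1, G2, H+1)
```

**The pool and the backlog.** The time needed to generate a ticket is random, so the generator runs in the background. Finished tickets wait in a first-in first-out *pool*. Requests that find the pool empty wait in a first-in first-out *backlog*. Lines 2 and 3 of Algorithm 1 are replaced by Algorithm 3, in which $\Delta$ is a constant fixed in Appendix B.7.

**Algorithm 3: Request$(x)$**

```
  1  if x has a request in the backlog, cancel it
  2  if the pool is nonempty, serve x with its oldest ticket;
     otherwise append x to the backlog
  3  run the generator for Delta steps, stopping once the pool has n tickets
```

To *serve* a request is to obtain $G$ from Algorithm 2 and execute line 3 of Algorithm 1, using the calendar that was current when the request was made. A finished ticket serves the oldest request in the backlog, or enters the pool if the backlog is empty. Cancelling the oldest request abandons the ticket under construction.

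A query begins by running the generator until the backlog is empty. We call this its *wait*. Every request is therefore served or cancelled before $t$ changes.

### 3.3 Update Operations

An insertion or a change of probability calls Schedule on the affected element. A deletion unlinks the element from its list and its cell, and cancels its request if that is in the backlog. Every update ends with two calls of Refresh. Updates never wait for the generator.

## 4 Theoretical Analysis

In the three theorems, $n=|S|$ is the current number of elements.

**Theorem 1.** On the real RAM, Algorithm 1 is exact. On every execution it uses $O(1+n)$ preprocessing time, $O(1+n)$ space and $O(1)$ time per update, and it answers each query with $O(1)$ delay.

**Theorem 2.** Fix $\varepsilon\in(0,1)$. There is a read-only table that depends only on $\varepsilon$ and $w$, and is built in $O(2^{\varepsilon w})$ time and space, with the following property. For every integer $\kappa\ge1$, the word RAM sampler of Section 3.2 is exact and satisfies the following, with constants depending only on $\varepsilon$.

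1. On every execution it uses $O(\kappa(1+n))$ preprocessing time, $O(1+n)$ words besides the table, and $O(\kappa)$ time per update. After its wait, every query has delay $O(\kappa)$.
2. For every user and all $i,N$, the probability that operation $i$ is a query that has $|S|\ge N$ and a nonzero wait is at most $2^{-\kappa(N+1)w}$.
3. Conditioned on all earlier operations and answers, a wait lasts $s\ge1$ or more generator steps with probability $2^{-\Omega(ws)}$. In particular, the conditional expected query time is $O(\kappa(1+\mu))$.

For $w=\Theta(\log n)$, the word size assumed in [19], a small enough $\varepsilon$ makes the table cost $O(n)$. With constant $\kappa$, this gives the bounds in Table 1.

**Theorem 3.** Let $C\ge1$ be an integer and $n\ge4C$. Consider any word RAM sampler, with any amount of space and any fixed table. Call a query *late* if it takes more than $C(1+|T|)$ steps.

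1. Give $n$ elements probability $2^{-(w-1)}$ each, and make $4C$ queries. Let $\varphi$ be the probability that preprocessing takes more than $Cn$ steps or some query is late. Let $\delta$ be the total variation distance of the answers from their correct joint distribution. Then $\varphi+\delta\ge2^{-4Cnw}$.
2. Suppose that each answer has the correct distribution even when conditioned on the contents of the memory. Then on some instance of size $n$, every query is late with probability at least $2^{-2Cw}$.

For exact samplers, Theorems 2 and 3 show that the best possible $\varphi$ is $2^{-\Theta(Cnw)}$ once $C$ exceeds a constant. Part 2 of Theorem 3 shows that private state is necessary to reach this bound.

The upper bounds rest on five lemmas. An integer of $O(w)$ bits, or a ratio of two such integers, is *short*. A randomized procedure is *light* if it uses $O(1)$ words besides the table and, for some constant $c$, its running time $\tau$ satisfies
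$$\mathbb E\bigl[2^{w\tau/c}\bigr]\le2^w$$
on every input. Put $B=2^{\lfloor\varepsilon w/4\rfloor}$ and $\theta=1/B$.

**Lemma 1.** Suppose that the $k$-th call of Schedule computes $G$ from $p(x)$ and a seed $\omega_k$, and that the seeds are independent. Suppose also that $\Pr[G>g]=(1-p(x))^g$ for all $g$ up to the length of the calendar. Then Algorithm 1 is exact, and its calendars have $O(n)$ cells at all times.

**Lemma 2.** The following procedures are light.

1. A procedure made of $O(1)$ steps and $O(1)$ light calls.
2. A loop with $O(1)$ words of state and light rounds, in which each round, conditioned on the past, is followed by another with probability $2^{-\Omega(w)}$.
3. Drawing a uniform integer from a short range, or flipping a coin of short bias.

**Lemma 3.** For a short $q\in(0,\theta^2]$ and a short positive integer $D$, there is a light procedure that draws $\min(\mathrm{Geo}(q),D+1)$.

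**Lemma 4.** For a short $x\in[0,2\theta]$, one can compute in $O(1)$ time an integer $a(x)\in[0,1/\eta]$ such that
$$r(x)=1-(1-x)(1+\eta)^{a(x)}$$
lies in $[0,\rho]$. There is a light procedure that flips a coin of bias $r(x)/\rho$.

**Lemma 5.** There is a light procedure without input that outputs a ticket of $O(1)$ words such that, for every probability $p$ and every integer $0\le g\le H$,
$$\Pr[\mathrm{Redeem}(p,\text{ticket})>g]=(1-p)^g .$$
Redeem is deterministic and takes $O(1)$ time.

All proofs are in Appendix B.

## 5 Conclusion

Dynamic subset sampling admits worst-case constant delay on the real RAM. On the word RAM with $w=\Theta(\log n)$, the optimal probability of missing an $O(1+|T|)$ deadline is $n^{-\Theta(n)}$. Two questions remain open. When $w$ is much larger than $\log n$, our table is not of linear size, and we do not know whether $2^{-\Omega(nw)}$ is attainable without it. We also do not know whether the parameterized queries of [9] admit constant delay. Our results are theoretical, and we report no experiments.

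## A Implementation Details

**Lists and calendars.** All lists are doubly linked, and each element points to its entries. An empty calendar is created in constant time by lazy array initialization, at a constant factor in space [1, Exercise 2.12]. Each calendar stores $t$ as an offset from its own start, so no counter overflows.

**Arithmetic.** Arithmetic on short numbers takes $O(1)$ time, as does finding a most significant bit [8]. The table holds the constants needed for this, the trie of Appendix B.3, and the partial sums of Appendix B.5.

## B Technical Details

### B.1 Proof of Lemma 1

*Length of a phase.* Consider a phase that starts with $m$ elements. The old list never grows during the phase, and every Refresh shortens it. So the phase contains at most $m$ calls of Refresh, counting the one that starts it.

Call the part of an operation before its two closing refreshes its *main part*. The $s$-th main part in the phase is preceded by at least $2s-1$ of these calls. Hence the phase has at most $(m+1)/2\le m$ main parts. The bound also holds for the initial phase, which has one.

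Throughout the phase, the number of elements is therefore at most $2m$ and at least $\max(1,(m-1)/2)\ge m/3$. It follows that the current calendar has at most $9n$ cells and the old one at most $27n$.

The phase and its successor together contain at most $m+2m$ queries. So a calendar covers every query made before it is freed, and it is freed only when its list is empty. Consequently, query $t$ reports $x$ if and only if the latest call Schedule$(x)$, made when the counter was $t'$, drew $G=t-t'$.

*Exactness.* Fix the user's own random choices, and fix possible answers $T_1,\dots,T_t$. A cell lists its elements in the order in which they were scheduled. By induction, these sets therefore determine the order of the reports, the operations up to query $t$, and the sequence of calls of Schedule.

Let call $k$ have probability $p_k$ and draw $G_k$. Consider those of the first $t$ queries that start while it is the latest call for an element of the set. Let $f_k$ be the number of them that omit the element. Say that the call *fires* if one of them includes the element.

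The answers equal $T_1,\dots,T_t$ if and only if $G_k=f_k+1$ for every call that fires and $G_k>f_k$ for every other call. These conditions concern distinct seeds, so their joint probability is
$$\prod_k(1-p_k)^{f_k}\prod_{k\text{ fires}}p_k .$$
Each pair of a query and an element present at that query contributes exactly one factor. The factor is $p(x)$ if the element is in the answer and $1-p(x)$ otherwise. Dividing by the same expression for $t-1$ gives the required conditional distribution of $T_t$. ∎

### B.2 Proof of Lemma 2

For part 1, conditioning on one call at a time gives $\mathbb E[2^{w\tau/c}]\le2^{bw}$ for constants $b\ge1$ and $c$. Jensen's inequality then gives $\mathbb E[2^{w\tau/(bc)}]\le2^w$.

For part 2, let the rounds be light with constant $c$, and let each continue with probability at most $2^{-\gamma w}$. Put $L=\max(2,4/\gamma)$ and $X=2^{w\tau/(cL)}$, where $\tau$ is the time of one round. Conditioned on the past, Jensen's inequality gives $\mathbb EX\le2^{w/L}$ and $\mathbb EX^2\le2^{2w/L}$. By Cauchy–Schwarz,
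$$\mathbb E[X\cdot\mathbf 1_{\text{continue}}]\le2^{w/L-\gamma w/2}\le\tfrac12 .$$
Summing over the number of rounds bounds the corresponding expectation for the whole loop by $2\cdot2^{w/L}\le2^w$.

For part 3, to draw from a range of size $m$, draw $\lceil\log_2m\rceil+w$ bits. Reject if the result lies in the last, incomplete block of $m$ values, and otherwise reduce it modulo $m$. A round is rejected with probability below $2^{-w}$, so part 2 applies. A coin of short bias needs one such draw. ∎

### B.3 Proof of Lemma 3

*Step 1: the parameter $\theta$.* Let $M=Bw$. For $j\le M$, the number $(1-\theta)^j$ has $j$ digits after the point in base $B$. Store these $M$ digit strings in a trie with an array of $B$ entries at each node.

Read the digits of a uniform $U\in[0,1)$ until they leave the trie. Almost surely, the digits read determine
$$J=1+\#\{1\le j\le M: U<(1-\theta)^j\},$$
and we store this value at each exit. The trie and its labels take $O(M^2B)=O(2^{\varepsilon w})$ time and space to build.

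The trie has at most $M\le B^2$ nodes at each depth. So more than $i$ digits are read with probability at most $B^{2-i}$. The number $s$ of digits read thus satisfies $\mathbb E[B^{s/2}]\le B^2$, and since $B=2^{\Theta(w)}$, the walk is light.

We have $\Pr[J>j]=(1-\theta)^j$ for $j\le M$. If $J=M+1$, add $M$ to a running total and repeat. This happens with probability at most $e^{-w}$. Stopping once the total exceeds a short bound gives a light procedure for truncated $\mathrm{Geo}(\theta)$.

*Step 2: a coin of bias $(1-q)^g$, for an integer $g\ge0$ with $qg\le\theta$.* For $k=1,2,\dots$, flip a coin of bias $q(g-k+1)/k$, and stop at the first tails. There are at least $k$ heads with probability $\binom gkq^k$. So the number of heads is even with probability
$$\sum_k(-1)^k\binom gkq^k=(1-q)^g .$$
Every bias is at most $\theta$, and the counter never exceeds $g+1$. The procedure is light by Lemma 2.

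*Step 3: the parameter $q$.* Divide the positive integers into blocks of length $L=\lfloor\theta/q\rfloor$. Mark each block independently with probability $\theta$, moving from one marked block to the next by Step 1. In a marked block, choose a uniform position $i\in\{1,\dots,L\}$ and accept it with probability $(qL/\theta)(1-q)^{i-1}$, using Step 2.

A block yields position $i$ with probability $q(1-q)^{i-1}$. This is the probability that the first success among $L$ trials of bias $q$ is trial $i$. The first accepted position is therefore distributed as $\mathrm{Geo}(q)$. We stop early if the position exceeds $D$.

A marked block is rejected with probability at most $q/\theta+qL\le2\theta$. So the loop is light. ∎

### B.4 Proof of Lemma 4

Let $K$ be the least integer with $(4\theta)^K\le\eta$. Then $K=O(1/\varepsilon)$. Put
$$\lambda=-\ln(1-x),\qquad \lambda_K=\sum_{k=1}^K\frac{x^k}k,\qquad a=a(x)=\max\bigl(0,\lfloor\lambda_K/\eta\rfloor-1\bigr).$$
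The number $\lambda_K$ is short, so $a$ is computed in $O(1)$ time. We have $0\le\lambda-\lambda_K\le x^K\le\eta$ and $a\eta\le\lambda\le4\theta$. In particular $a\le1/\eta$.

If $a=0$, then $r(x)=x\le\lambda_K<2\eta$. The bias $r(x)/\rho$ is short, and we are done.

Suppose $a\ge1$. Then $\eta\le\lambda_K-a\eta<2\eta$. Since $\eta-\eta^2\le\ln(1+\eta)\le\eta$, the number $d=\lambda-a\ln(1+\eta)$ lies in $[\eta,4\eta]$. As $r(x)=1-e^{-d}$, we get $r(x)/\rho\in[1/16,1/2]$.

By the binomial theorem, $r(x)/\rho=\alpha-\Gamma$, where
$$\gamma_k=\frac{1-x}\rho\binom ak\eta^k,\qquad \alpha=\frac1\rho-\sum_{k=0}^K\gamma_k,\qquad \Gamma=\sum_{k=K+1}^a\gamma_k .$$
Both $\alpha$ and $\gamma_{K+1}$ are short. For $k\le a$, the ratio $\gamma_{k+1}/\gamma_k=\eta(a-k)/(k+1)$ is short and at most $4\theta$. Also $\gamma_{K+1}\le(4\theta)^{K+1}/\rho\le\theta/2$. Hence $\Gamma\le\theta$ and $\alpha\in[1/16,1]$.

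We flip a coin of bias $\Gamma/\alpha$ as follows. Enter stage $K+1$ with probability $2\gamma_{K+1}/\alpha\le16\theta$, and otherwise return tails. At stage $k$:

- return heads with probability $1/2$;
- go to stage $k+1$ with probability $\gamma_{k+1}/\gamma_k$;
- otherwise return tails.

Stage $k$ is reached with probability $2\gamma_k/\alpha$, so heads has probability $\Gamma/\alpha$. No stage beyond $a$ is reached, and the procedure is light by Lemma 2.

Finally, return heads if a coin of bias $\alpha$ shows heads and the coin of bias $\Gamma/\alpha$ shows tails. This has probability $\alpha-\Gamma=r(x)/\rho$. ∎

### B.5 Proof of Lemma 5

The case $p=1$ is immediate, so let $p<1$.

*The factorization.* Write $1-p=2^{-e}z$ with $z\in(1/2,1]$ and an integer $0\le e\le w$. Let $b=\lceil Bz\rceil$. Define $x_1,\dots,x_H$ by listing, in order:

- the number $1-Bz/b$;
- the numbers $1/i$ for $b<i\le B$;
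- $e$ copies of the list of numbers $1/i$ for $B/2<i\le B$;
- zeros, until the list has length $H$.

The first three items have at most $1+(w+1)B/2\le H$ entries. Every $x_j$ is short, lies in $[0,2\theta]$, and is computable from $p$ and $j$ in $O(1)$ time. Telescoping gives
$$\prod_j(1-x_j)=\frac{Bz}b\cdot\frac bB\cdot2^{-e}=1-p .$$
By Lemma 4, equation (1) holds with $A(p)=\sum_ja(x_j)$ and $r_j(p)=r(x_j)$. Moreover $A(p)\le H/\eta$.

The table stores the sums $\sum_{h<i\le B}a(1/i)$ for $B/2\le h\le B$. Since $a(0)=0$, one evaluation of $a$ and two lookups give $A(p)$. Thus Redeem takes $O(1)$ time.

*The first variate.* Draw $Y=\min(\mathrm{Geo}(\eta/(1+\eta)),D+1)$ with $D=H^2/\eta$, by Lemma 3. For $g\le H$ we have $A(p)g\le D$, so
$$\Pr[G_1>g]=\Pr[Y>A(p)g]=(1+\eta)^{-A(p)g}. \tag{2}$$

*The second variate.* For each $p<1$, consider $H^2$ independent trials arranged in $H$ rounds of $H$ trials. The $j$-th trial of each round succeeds with probability $r_j(p)$. Write $\sigma_s(p)$ for the success probability of the $s$-th trial overall. Independently of $Y$, the generator does the following.

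1. Choose a uniform pair of words $p^*=(u,v)$ and a uniform $s\in\{1,\dots,H^2\}$. Return a blank if $u\ge v$.
2. Flip a coin of bias $\sigma_s(p^*)/\rho$. Return a blank on tails.
3. Simulate trials $1,\dots,s-1$ for $p^*$. Return a blank if one of them succeeds.
4. Return $p^*$ and $g^*=\lceil s/H\rceil$.

In step 3, each trial is marked with probability $\rho$, and Lemma 3 is used to jump between marked trials. A marked trial $s'$ succeeds if a coin of bias $\sigma_{s'}(p^*)/\rho$ shows heads. A jump lands before $s$ with probability at most $H^2\rho=2^{-2w}$. By Lemmas 2–4, the whole generator is light.

Fix $p$ and $s$. The probability of choosing these values and reaching step 4 is
$$\frac1{H^2}\cdot\frac1{H^2}\cdot\frac{\sigma_s(p)}\rho\prod_{s'<s}\bigl(1-\sigma_{s'}(p)\bigr)=\sigma_s(p)\prod_{s'<s}\bigl(1-\sigma_{s'}(p)\bigr).$$
This is exactly the probability that the first successful trial for $p$ is trial $s$. So $G_2$ is distributed as the first round that contains a success, and for $g\le H$,
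$$\Pr[G_2>g]=\prod_{j}\bigl(1-r_j(p)\bigr)^g. \tag{3}$$
Since $G_1$ and $G_2$ are independent, multiplying (2) and (3) and applying (1) proves the lemma. ∎

### B.6 Proof of Theorem 1

For $0<p<1$ and a uniform $U\in(0,1)$, the value $1+\lfloor\ln U/\ln(1-p)\rfloor$ has distribution $\mathrm{Geo}(p)$. The cases $p=0$ and $p=1$ are trivial. Hence Schedule and Refresh take $O(1)$ time.

An update makes at most three calls of Schedule. A query makes one call per reported element and two more, and every element it finds in a cell is reported. Lemma 1 gives exactness and the space bound. ∎

### B.7 Proof of Theorem 2

Let $c$ be an integer constant for which the generator of Lemma 5 is light, and set $\Delta=(2\kappa+5)c$. Fix the user's own random choices. We may assume that the user never stops.

*Exactness.* Number the requests $1,2,\dots$, and associate with request $k$ an independent infinite string $\omega_k$ of random words. The generator always works for the earliest request, past or future, that is not cancelled and has no finished ticket. We may therefore regard it as reading $\omega_k$ whenever it works for request $k$. Let $\tau_k$ be the length of a complete run on $\omega_k$.

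If request $k$ is served, its ticket is the output of this run, whatever the timing. A cancelled request would have been superseded before the next query in any case. Requests are served in order and before $t$ changes. So the answers are those of Algorithm 1 with seeds $\omega_k$, and exactness follows from Lemmas 1 and 5.

We note one consequence. An answer depends only on the strings of requests made before that query. Hence the number of requests that precede a given operation is a stopping time for $(\omega_k)$.

*Part 1.* A request takes $O(\Delta)$ time. The backlog holds at most one request per element. Each request removes a ticket from a nonempty pool, and $n$ drops by at most one between consecutive requests. By induction, the pool has at most $n$ tickets after every request. The generator needs $O(1)$ words. The remaining bounds follow as in Theorem 1.

*A tail bound.* If $\tau'_1,\dots,\tau'_\ell$ are independent running times of the generator, Markov's inequality gives, for $s\ge0$,
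$$\Pr[\tau'_1+\dots+\tau'_\ell\ge\Delta\ell+s]\le2^{w\ell}\,2^{-w(\Delta\ell+s)/c}=2^{-(2\kappa+4)w\ell-ws/c}. \tag{4}$$

*Part 2.* Let $n_j$ be the number of elements at request $j$, and let $n_0$ be the initial number. During preprocessing, $n_j=n_0$. Call request $j$ *full* if the pool holds $n_j$ tickets when it ends.

Suppose operation $i$ is a query that finds a nonempty backlog after $k$ requests, when there are $n\ge N+1$ elements. Let $j\le k$ be the last full request, or $j=0$ if there is none. Put $\ell=k-j$.

We claim that $\ell\ge n_j$. If $j>0$, the backlog was empty after request $j$ and the next $n_j$ requests were served from the pool, so $k>j+n_j$. If $j=0$, preprocessing alone made $n_0$ requests. Every change in the number of elements is followed by a request. Hence $n\le n_j+\ell\le2\ell$.

Each of the requests $j+1,\dots,k$ ran the generator for all $\Delta$ steps. These steps were spent on tickets with indices above $j$. They were also spent on indices at most $k$, because the backlog is still nonempty. Therefore
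$$\tau_{j+1}+\dots+\tau_k\ge\Delta\ell,\qquad \ell\ge(N+1)/2 .$$

Count preprocessing as operation $0$. Every operation makes at least one request and at most $H$. So request $j+1$ is the $h$-th request of some operation $i'$, with $h\le H$ and $i-\ell\le i'<i$.

Fix $i'$, $h$ and $\ell$. By the stopping-time property, the $\ell$ running times that start at this position are independent and have their original distribution. A union bound and (4) bound the probability in part 2 by
$$\sum_{\ell\ge(N+1)/2}\ell\,2^w\,2^{-(2\kappa+4)w\ell}\le\sum_{\ell\ge(N+1)/2}2^{-(2\kappa+2)w\ell}\le2^{-\kappa(N+1)w}.$$

*Part 3.* Consider a query preceded by $k$ requests. Let $k_0$ be the number of requests that preceded the previous query, or $k_0=0$ if there was none. All earlier answers, and hence $k$, are determined by $\omega_1,\dots,\omega_{k_0}$. Conditioned on them, $\tau_{k_0+1},\dots,\tau_k$ are independent and have their original distribution.

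Let $j$ be the last request in $(k_0,k]$ that ended with an empty backlog, or $j=k_0$ if there is none. If $j=k$, there is no wait. Otherwise each of the requests $j+1,\dots,k$ ran the generator for $\Delta$ steps, all on tickets with indices in $(j,k]$. The wait then takes at most $\tau_{j+1}+\dots+\tau_k-\Delta(k-j)$ generator steps.

Summing (4) over $\ell=k-j\ge1$ shows that the wait reaches $s$ steps with conditional probability at most $2^{-ws/c}$. Each step costs $O(1)$ time, including serving a finished ticket. So the expected wait is $O(1)$. ∎

### B.8 Proof of Theorem 3

An event that is decided within $R$ steps depends on at most $R$ fresh random words. Its probability is therefore an integer multiple of $2^{-wR}$.

*Part 1.* Under the correct distribution, all $4C$ answers are empty with probability
$$P=\bigl(1-2^{-(w-1)}\bigr)^{4Cn}.$$
This is an odd multiple of $2^{-4Cn(w-1)}$.

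Let $P'$ be the probability that the sampler finishes preprocessing within $Cn$ steps and answers each query with the empty set within $C$ steps. This event is decided within $Cn+4C^2\le2Cn$ steps, so $P'$ is a multiple of $2^{-2Cnw}$.

Since $w\ge3$, we have $2Cnw<4Cn(w-1)$. Thus $P-P'$ is a nonzero multiple of $2^{-4Cn(w-1)}$. On the other hand, $|P-P'|\le\varphi+\delta$. Hence $\varphi+\delta\ge2^{-4Cnw}$.

*Part 2.* Give $2C$ elements probability $2^{-(w-1)}$ and the others probability zero. Condition on the contents of the memory before a query. The answer is empty with a probability that is an odd multiple of $2^{-2C(w-1)}$. It is empty and returned within $C$ steps with a probability that is a multiple of $2^{-Cw}$.

Since $Cw<2C(w-1)$, the two probabilities differ by at least $2^{-2C(w-1)}$. Their difference is the probability of a late empty answer. ∎
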